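\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{A short proof of the hydrodynamic limit for\\ two-species exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
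\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Sasada's hydrodynamic limit for two-species exclusion processes with exchange, creation and annihilation, in every dimension and for every measurable initial profile. In the nongradient case the proof rests on one exact identity. It writes the current as the sum of the gradient of a cylinder function, a function in the range of the generator, and the divergence of a flow that is small at all densities. No central limit theorem variances, equivalence of ensembles or tightness arguments are needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the hydrodynamic limit for two-species exclusion processes, due to Sasada \cite{Sa}.

In these processes each site of a discrete torus is empty or carries a charge $\pm1$. Charges jump to empty neighboring sites, and adjacent opposite charges may change places. Pairs of opposite charges are annihilated at rate $C_A$ and created at rate $C_C$. As in \cite{Sa}, we distinguish Case 1 ($C_A,C_C>0$), Case 2 ($C_A>0=C_C$) and Case 3 ($C_C>0=C_A$). Case 1 is the main one and is in general of nongradient type. In the other two the gradient condition is assumed.

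The proof of Case 1 in \cite{Sa} uses the method of Varadhan \cite{V} and Quastel \cite{Q}, in the form of \cite{KLO} and \cite[Chapter 7 and Appendix 3]{KL}. One and two blocks estimates with a diverging factor reduce the problem to central limit theorem variances under canonical measures. These are computed from the equivalence of ensembles, a spectral gap and a characterization of closed forms. Tightness needs a further nongradient estimate. Bannai and Sasada \cite{BS} have since characterized closed forms for a general class of models containing this one, assuming the spectral gap. Funaki, Gu and Wang \cite{FGW} avoid closed forms by quantitative homogenization, for one-species exclusion with smooth initial profiles.

Our proof is shorter for three reasons. First, we show that the model is a gradient system up to an explicit small error (Theorem \ref{thm:key}). The error is removed by one application of Schwarz's inequality, so no variances appear and the blocks estimates carry no diverging factor. Second, we do not identify the limit of the boundary terms in Varadhan's construction. We only show, by counting coefficients in a product basis, that they are negligible against one given form (Subsection \ref{ss:closed}). Third, the computation that proves uniqueness for the limit equation also shows that the density profiles form a Cauchy sequence, which replaces tightness. Besides elementary facts, we use only de Finetti's theorem and the Feynman--Kac formula.

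Many ingredients are borrowed. The decomposition of the current and the first two steps of Subsection \ref{ss:closed} are Varadhan's. Patching correctors by means of the local density is standard \cite{FUY,KL}. Our flows are a version of the integration by parts formula of \cite[Chapter 7]{KL}, and they play the role of flux correctors in homogenization. Flows with a norm of the same kind appear in Shapira's dual variational principle \cite{Sh}. Savu \cite{Sav} studied closed forms for Ginzburg--Landau models through orthogonal expansions. The splitting of the spectral gap into an exchange part and a birth and death part follows \cite{KLO,Sa}, and we treat the first part with a martingale as in \cite{LY}. Subsection \ref{ss:repl} uses the ideas of \cite{GPV}, and the description of limit measures in Section \ref{s:grad} follows \cite{F,Sa}. The $H^{-1}$ computations are classical; see \cite{CY} for particle systems.

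Section 2 describes the model and states the results. Section 3 treats Case 1, and Section 4 treats Cases 2 and 3. Section 5 contains the result on weak solutions that concludes all three proofs.

\section{Model and Main Results}

Let $\T_N^d=(\Z/N\Z)^d$. A configuration is an element $\eta$ of $\{-1,0,1\}^{\T^d_N}$ or $\{-1,0,1\}^{\Z^d}$. A bond is an unordered pair $b=\{x,y\}$ with $|x-y|=1$, where $|\cdot|$ is the sum norm, and we put $b_i=\{0,e_i\}$. Fix $C_\pm>0$ and $C_E,C_A,C_C\ge0$. Let $L_b$ be the generator under which $(\eta(x),\eta(y))$ makes the following moves:
\[
\begin{array}{ll}
(\pm1,0)\leftrightarrow(0,\pm1) & \text{at rate } C_\pm,\\
(1,-1)\leftrightarrow(-1,1) & \text{at rate } C_E,\\
(1,-1)\to(0,0),\quad (-1,1)\to(0,0) & \text{each at rate } C_A,\\
(0,0)\to(1,-1),\quad (0,0)\to(-1,1) & \text{each at rate } C_C.
\end{array}
\]
We write $L_N=\sum_bL_b$ on $\T_N^d$ and $L=\sum_bL_b$ on $\Z^d$. A cylinder function depends on finitely many sites; we also regard it as a function on the torus when $N$ is large. The shift $\tau_x$ acts by $\tau_xf(\eta)=f(\eta(x+\cdot))$.

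In Case 1, let $\beta=C_C/C_A$. For $\rho\in[-1,1]$ there is exactly one probability vector $(p_-,p_0,p_+)$ with
\begin{equation}\label{eq:p}
p_+-p_-=\rho,\qquad p_+p_-=\beta p_0^2 .
\end{equation}
Indeed, $p_0$ is the zero of the decreasing function $(1-p_0)^2-\rho^2-4\beta p_0^2$ on $[0,1-|\rho|]$. The vector is continuous in $\rho$, and strictly positive if $|\rho|<1$. The product measure $\nu_\rho$ with this marginal is reversible for every $L_b$. We denote its expectation by $\av{\cdot}_\rho$, its $L^2$ norm by $\|\cdot\|_\rho$, and the variance of $\eta(0)$ by $\chi(\rho)$.

The Dirichlet form $\mathcal D_b(\nu_\rho;f)=-\av{fL_bf}_\rho$ involves only the increments of $f$ under moves on $b$. It therefore makes sense for the formal sum $\Ga_g=\sum_{x\in\Z^d}\tau_xg$ of a cylinder function $g$. For $|\rho|<1$ the diffusion coefficient is
\begin{equation}\label{eq:d}
d(\rho)=\frac1{\chi(\rho)}\inf_g\sum_{i=1}^d\mathcal D_{b_i}\big(\nu_\rho;\delta_{i1}\eta(0)+\Ga_g\big),
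\end{equation}
and we put $\tilde d(\rho)=\int_{-1}^\rho d(\gamma)\,d\gamma$. The function $d(\cdot)$ is upper semicontinuous, and Lemma \ref{lem:coef} bounds it above and below by positive constants.

Let $\eta_t$ be the process with generator $N^2L_N$ and initial law $\mu^N$, and let $\E$ be the corresponding expectation. Put
\[
\av{\pi^N_t,G}=N^{-d}\sum_{x\in\T_N^d}G(x/N)\eta_t(x).
\]
Throughout, we assume that there is a measurable $\rho_0:\T^d\to[-1,1]$ such that $\av{\pi_0^N,G}\to\int G\rho_0\,du$ in probability for every continuous $G:\T^d\to\R$.

\begin{thm}\label{thm:1}
Let $C_A>0$ and $C_C>0$. For every $t>0$ and every continuous $G$,
\begin{equation}\label{eq:conv}
\av{\pi^N_t,G}\longrightarrow\int_{\T^d}G(u)\rho(t,u)\,du\quad\text{in probability},
\end{equation}
where $\rho$ is the unique weak solution of $\partial_t\rho=\Delta\tilde d(\rho)$, $\rho(0,\cdot)=\rho_0$.
\end{thm}

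Weak solutions are defined in Section \ref{s:pde}.

\begin{thm}\label{thm:2}
Let $C_A>0$, $C_C=0$ and $C_++C_-=C_A+2C_E$. Then \eqref{eq:conv} holds with the unique weak solution of $\partial_t\rho=\Delta P(\rho)$, $\rho(0,\cdot)=\rho_0$, where $P(\rho)=C_+(\rho\vee0)+C_-(\rho\wedge0)$.
\end{thm}

\begin{thm}\label{thm:3}
Let $C_A=0$, $C_C>0$ and $C_++C_-=2C_E$. Then \eqref{eq:conv} holds with the unique weak solution of $\partial_t\rho=C_E\Delta\rho$, $\rho(0,\cdot)=\rho_0$.
\end{thm}

\begin{rem}
These are Theorems 2.1--2.3 of \cite{Sa}, with two displayed formulas of the arXiv version corrected. In Section 2 there, \eqref{eq:d} is printed with the term $i=1$ only. This is the same formula in dimension one. In higher dimensions the coefficient derived in \cite{Sa} is the common diagonal entry of the matrix $D(\rho)$ of its Subsection 3.1, and that entry is \eqref{eq:d}. Also, the sign of the $C_-$ term in $P$ is misprinted there; ours agrees with the Stefan problem stated in \cite{Sa}.
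\end{rem}

\section{Proof of Theorem \ref{thm:1}}

In this section $C_A,C_C>0$. We fix $T>0$ and consider times $t\le T$. Unless we say otherwise, the constants $c,C>0$ depend only on the rates, the dimension and $T$. We first introduce some notation.

For sites $x\ne y$, adjacent or not, let $\sigma_{xy}$ be the operator that interchanges $\eta(x)$ and $\eta(y)$, and let
\[
Q_{xy}f=f-E_{\nu_\rho}\big[f\,\big|\,\eta(x)+\eta(y),\ (\eta(z))_{z\ne x,y}\big],\qquad |\rho|<1.
\]
If $\eta(x)+\eta(y)\neq0$, the conditional law is uniform. Otherwise it gives $(1,-1)$, $(0,0)$, $(-1,1)$ weights proportional to $\beta,1,\beta$. Thus $Q_{xy}$ is defined pointwise, does not depend on $\rho$, and is an orthogonal projection in every $L^2(\nu_\rho)$. It fixes every $f$ with $\sigma_{xy}f=-f$. Put $A_b=-L_b$. The moves on $b$ are irreducible on each level set of $\eta(x)+\eta(y)$, so
\begin{equation}\label{eq:AQ}
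A_b=Q_bA_bQ_b,\qquad cQ_b\le A_b\le CQ_b .
\end{equation}
If $\gamma$ is a self-avoiding path of bonds from $x$ to $y$, then
\begin{equation}\label{eq:path}
\tfrac12\|f-\sigma_{xy}f\|_\rho\le\|Q_{xy}f\|_\rho\le2\sum_{b\in\gamma}\|Q_bf\|_\rho .
\end{equation}
The first inequality holds because $f-\sigma_{xy}f=(1-\sigma_{xy})Q_{xy}f$. For the second, write $Q_{xy}=\pi^{-1}Q_{b'}\pi$, where $b'$ is the first bond of $\gamma$ and $\pi$ is a product of the isometries $\sigma_b$, $b\in\gamma\setminus\{b'\}$. Then $\|Q_{xy}f\|_\rho\le\|Q_{b'}f\|_\rho+\sum_{b\ne b'}\|f-\sigma_bf\|_\rho$.

A \emph{form} is a family $\xi=(\xi_b)$ of functions in $L^2(\nu_\rho)$, indexed by the bonds of $\Z^d$, with $Q_b\xi_b=\xi_b$ and $\xi_{b+x}=\tau_x\xi_b$. The forms make up a Hilbert space $\cH_\rho$ with inner product $(\xi,\xi')_\rho=\sum_{i=1}^d\av{\xi_{b_i}\xi'_{b_i}}_\rho$, whose norm we also write $\|\cdot\|_\rho$. Note that $\cH_{\pm1}=\{0\}$.

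A \emph{flow} is a family $j=(j_b)$ of cylinder functions, all but finitely many of them zero, with $Q_bj_b=j_b$. Its divergence and its associated form are
\[
\dv j=\sum_bj_b,\qquad \bar\jmath_b=\sum_{x\in\Z^d}\tau_{-x}j_{b+x}.
\]
By translation invariance, $(\xi,\bar\jmath)_\rho=\sum_b\av{\xi_bj_b}_\rho$ for every form $\xi$.

Finally, let $\La_l=\{-l,\dots,l\}^d$. For a finite $I\subset\Z^d$ put $\eta^I(x)=|I|^{-1}\sum_{z\in I}\eta(x+z)$, and write $\eta^l=\eta^{\La_l}$.

\subsection{The Macroscopic Equation}

The current from $0$ to $e_k$ is $W_k=A_{b_k}\eta(0)$. The following theorem says that it is nearly a gradient.

\begin{thm}\label{thm:key}
For every $\e>0$ and $1\le k\le d$ there are cylinder functions $g$ and $h$, a flow $j$ and a finite set $I$ with $|I|\ge1/\e$ such that
\[
W_k=h-\tau_{e_k}h+Lg+\dv j,
\]
\[
\sup_\eta\big|h(\eta)-\tilde d(\eta^I(0))\big|\le\e,\qquad \sup_{|\rho|\le1}\|\bar\jmath\|_\rho\le\e .
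\]
\end{thm}

It is proved in Subsection \ref{ss:coef}. We also need two estimates on the dynamics, which are proved in Subsection \ref{ss:repl}.

\begin{lem}\label{lem:two}
If $I,I'\subset\Z^d$ are finite and nonempty and $I\cup I'$ has diameter $R$, then
\[
\E\int_0^TN^{-d}\sum_x\big(\eta_s^I(x)-\eta^{I'}_s(x)\big)^2ds\le C\Big(\frac1{|I|}+\frac1{|I'|}+\frac RN\Big).
\]
\end{lem}

\begin{lem}\label{lem:flow}
Let $j$ be a flow with $\sup_\rho\|\bar\jmath\|_\rho\le\e$. Let $G_N:\T_N^d\to\R$ satisfy $|G_N|\le K$ and $|G_N(x)-G_N(y)|\le K|x-y|/N$. Then
\[
\limsup_{N\to\infty}\E\Big|\int_0^tN^{1-d}\sum_xG_N(x)(\tau_x\dv j)(\eta_s)\,ds\Big|\le C(1+K^2)\e .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose integers $l_N\to\infty$ with $l_N/N\to0$, and put
\begin{equation}\label{eq:rN}
r_N(t,u)=\eta_t^{l_N}(\lfloor Nu\rfloor),\qquad u\in\T^d .
\end{equation}
We write $\av{\cdot,\cdot}$ also for the inner product of $L^2(\T^d)$. For continuous $G$, the difference $\av{\pi_t^N,G}-\av{r_N(t),G}$ tends to zero uniformly in the configuration. By Proposition \ref{prop:pde} it is therefore enough to check two conditions, with $\phi=\tilde d$.
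\begin{itemize}
\item[(A)] For every $t\le T$ and every smooth $H$,
\[
\E\Big|\av{r_N(t),H}-\av{\rho_0,H}-\int_0^t\av{\phi(r_N(s)),\Delta H}\,ds\Big|\longrightarrow0 .
\]
\item[(B)] There are $\kappa_N\to0$ such that, for all $v\in\R^d$,
\[
\E\int_0^T\!\!\int_{\T^d}|r_N(s,u+v)-r_N(s,u)|^2\,du\,ds\le C|v|+\kappa_N .
\]
\end{itemize}
The vector $y=\lfloor N(u+v)\rfloor-\lfloor Nu\rfloor$ takes only the $2^d$ values in $\lfloor Nv\rfloor+\{0,1\}^d$. Hence (B) follows from Lemma \ref{lem:two} with $I=\La_{l_N}$ and $I'=I+y$.

To prove (A), fix $H$ and $\e\in(0,1)$. Take $g_k,h_k,j^k,I_k$ from Theorem \ref{thm:key}. Let $G^k_N(x)=N[H((x+e_k)/N)-H(x/N)]$ and
\[
\Psi_N(\eta)=N^{-d}\sum_xH(x/N)\eta(x)-N^{-1-d}\sum_{k,x}G_N^k(x)\tau_xg_k(\eta).
\]
The second sum contributes $O(1/N)$. The jumps of $\Psi_N(\eta_t)$ are $O(N^{-1-d})$ and occur at total rate $O(N^{d+2})$. So the martingale
\[
\Psi_N(\eta_t)-\Psi_N(\eta_0)-\int_0^tN^2L_N\Psi_N(\eta_s)\,ds
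\]
has variance $O(N^{-d})$. By Theorem \ref{thm:key} and a summation by parts,
\begin{align*}
N^2L_N\Psi_N&=N^{1-d}\sum_{k,x}G_N^k(x)\,\tau_x(W_k-Lg_k)\\
&=N^{-d}\sum_{k,x}\partial_k^2H(x/N)\,\tau_xh_k+N^{1-d}\sum_{k,x}G_N^k(x)\,\tau_x\dv j^k+O(1/N).
\end{align*}
We integrate in time and measure errors in the limit superior of the $L^1$ norm, with constants $C_H$ independent of $\e$. By Lemma \ref{lem:flow}, dropping the flows costs at most $C_H\e$. Replacing $\tau_xh_k$ by $\tilde d(\eta^{I_k}(x))$ costs at most $C_H\e$. Replacing this by $\tilde d(\eta^{l_N}(x))$ costs at most $C_H\sqrt\e$, by Lemma \ref{lem:two} and because $\tilde d$ is Lipschitz. Since $\av{\pi_0^N,H}\to\av{\rho_0,H}$ in $L^1$, the limit superior in (A) is at most $C_H\sqrt\e$. Now let $\e\downarrow0$.
\end{proof}

\subsection{Replacement Estimates}\label{ss:repl}

In this subsection, expectations $\av{\cdot}$ and norms refer to $\nu_0$ on the torus. Put $\cE(f)=N^{2-d}\sum_b\av{fA_bf}$. For every function $V$ of the configuration and every $\gamma>0$,
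\begin{equation}\label{eq:FK}
\E\Big|\int_0^tV(\eta_s)\,ds\Big|\le\frac C\gamma+t\max_{\|f\|=1}\Big\{|\av{Vf^2}|-\frac{\cE(f)}\gamma\Big\}.
\end{equation}
Indeed, let $X=\gamma N^d\int_0^tV(\eta_s)\,ds$. Since $\mu^N\le e^{CN^d}\nu_0$, Jensen's inequality gives $\E|X|\le CN^d+\log\E_{\nu_0}[e^X+e^{-X}]$. By the Feynman--Kac formula, $\E_{\nu_0}e^{\pm X}=\av{e^{t(N^2L_N\pm\gamma N^dV)}1}\le e^{t\lambda_\pm}$. Here $\lambda_\pm$ is the largest eigenvalue of the self-adjoint operator $N^2L_N\pm\gamma N^dV$, and its variational formula gives \eqref{eq:FK}.

Let $\|f\|=1$ and $Q_{xy}q=q$. The function $(f-Q_{xy}f)^2$ is annihilated by $Q_{xy}$, so it is orthogonal to $q$. Thus
\begin{equation}\label{eq:ibp}
\av{qf^2}=\av{q\,(2f-Q_{xy}f)\,Q_{xy}f}.
\end{equation}
In particular $|\av{qf^2}|\le2\|q\|_\infty\|Q_{xy}f\|$. Let $\mu_f$ be the average of $f^2\nu_0$ over all translations. Averaging the last bound, and using \eqref{eq:path}, Schwarz's inequality and \eqref{eq:AQ}, we get
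\begin{equation}\label{eq:muf}
|\mu_f(q)|\le C\|q\|_\infty\frac{|x-y|}N\,\cE(f)^{1/2}\qquad\text{whenever } Q_{xy}q=q .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:two}]
We may assume $1\le R<N$. Apply \eqref{eq:muf} to $q=\eta(z)(\eta(x)-\eta(y))$ with $x,y,z$ distinct. It shows that the numbers $\mu_f(\eta(z)\eta(z'))$, for distinct $z,z'\in I\cup I'$, are all within $CRN^{-1}\cE(f)^{1/2}$ of one number in $[-1,1]$. The weights $w=1_I/|I|-1_{I'}/|I'|$ satisfy $\sum|w_z|\le2$ and $\sum_{z\ne z'}w_zw_{z'}=-\sum w_z^2$. Hence
\[
\mu_f\Big[\Big(\sum_zw_z\eta(z)\Big)^2\Big]\le2\sum_zw_z^2+C\frac RN\,\cE(f)^{1/2}.
\]
The left side is $\av{Vf^2}$, where $V$ is the integrand in the lemma. Now use \eqref{eq:FK} with $\gamma=N/R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
The integrand is $V=N^{1-d}\sum_bq_b$, where $q_b=\sum_xG_N(x)\tau_xj_{b-x}$. We have $Q_bq_b=q_b$, and $q_{b_i+y}=G_N(y)\tau_y\bar\jmath_{b_i}+O(1/N)$ uniformly. By \eqref{eq:ibp} and Schwarz's inequality,
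\begin{align}
|\av{Vf^2}|&\le N^{1-d}\sum_b\big(2\|q_bf\|\,\|Q_bf\|+\|q_b\|_\infty\|Q_bf\|^2\big)\notag\\
&\le C\Big(K^2\mu_f\Big[\sum_i\bar\jmath_{b_i}^{\,2}\Big]+O(1/N)\Big)^{1/2}\cE(f)^{1/2}+O(1/N)\,\cE(f).\label{eq:V}
\end{align}
Let $f_N$ attain the maximum in \eqref{eq:FK} for $\gamma=1/\e$. The maximum is nonnegative, as $f=1$ shows, so \eqref{eq:V} implies that $\cE(f_N)$ is bounded.

Let $\mu$ be a limit point of the measures $\mu_{f_N}$, extended periodically to $\Z^d$. By \eqref{eq:muf}, $\mu(q)=0$ for every cylinder function $q$ fixed by some $Q_{xy}$. Taking $q=q'-\sigma_{xy}q'$, we see that $\mu$ is invariant under finite permutations of the sites. De Finetti's theorem \cite{HS} says that such a measure is a mixture of product measures with identical marginals $(p_-,p_0,p_+)$. Next take $q=q_{xy}q_{zw}$ for four distinct sites, where
\[
q_{xy}=1_{\{\eta(x)=1,\,\eta(y)=-1\}}-\beta1_{\{\eta(x)=\eta(y)=0\}} .
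\]
This shows that $(p_+p_--\beta p_0^2)^2$ has mean zero under the mixing measure. By \eqref{eq:p}, $\mu$ is a mixture of the measures $\nu_\rho$, and so $\mu[\sum_i\bar\jmath_{b_i}^{\,2}]\le\e^2$.

By \eqref{eq:V}, the limit superior of the maximum in \eqref{eq:FK} is at most $\sup_{s\ge0}(CK\e s-\e s^2)\le CK^2\e$. This proves the lemma.
\end{proof}

\subsection{The Diffusion Coefficient}\label{ss:coef}

For a cylinder function $g$, the form $\nabla\Ga_g=(\sum_xQ_b\tau_xg)_b$ is called \emph{exact}. Let $U^k$ be the form equal to $Q_b\eta(x)=\frac12(\eta(x)-\eta(x+e_k))$ on $b=\{x,x+e_k\}$, and to zero on bonds in other directions. Then $\|U^k\|_\rho^2=\chi(\rho)/2$. Also $U^k$ is orthogonal to exact forms, because the sum $\sum_x\av{(\eta(0)-\eta(e_k))\tau_xg}_\rho$ telescopes.

Let $\cZ=\{\bar\jmath:\dv j=0\}$. A form is called \emph{closed} if it is orthogonal to $\cZ$. Exact forms and the $U^k$ are closed. Indeed, on the finitely many bonds that carry a given flow $j$ they are equal to $Q_bf$, with $f=\sum_{x\in\La_n}\tau_xg$ or $f=-\sum_{x\in\La_n}x_k\eta(x)$ and $n$ large, and $\sum_b\av{j_bQ_bf}_\rho=\av{f\dv j}_\rho$. The following converse, in dual form, is proved in Subsection \ref{ss:closed}.

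\begin{thm}\label{thm:closed}
Let $|\rho|<1$. If $J\in\cH_\rho$ is orthogonal to all exact forms and to $U^1,\dots,U^d$, then $J$ belongs to the closure of $\cZ$.
\end{thm}

Define $A$ on forms by $(A\xi)_b=A_b\xi_b$. It is self-adjoint, and $c\le A\le C$ by \eqref{eq:AQ}. The flow $(A_bg)_b$ has divergence $-Lg$ and associated form $A\nabla\Ga_g$. Therefore
\[
\cV:=\{\bar\jmath:\dv j=Lg\text{ for some cylinder function }g\}=\cZ+\{A\nabla\Ga_g\}.
\]
This space does not depend on $\rho$. We fix $k$ and write $U=U^k$, $e=e_k$.

\begin{lem}\label{lem:coef}
Let $|\rho|<1$. Then $c\le d(\rho)\le C$, and $AU-2d(\rho)U$ belongs to the closure of $\cV$ in $\cH_\rho$. Moreover, for all $a\in\R$ and $V\in\cV$,
\begin{equation}\label{eq:ad}
|a-d(\rho)|\le C\chi(\rho)^{-1/2}\,\|AU-2aU-V\|_\rho .
\end{equation}
\end{lem}

\begin{proof}
We omit $\rho$ from the norms and from $\chi$. Let $\xi$ be the unique minimizer of $(\xi,A\xi)$ on the closure of $\{U+\nabla\Ga_g\}$. Then $\xi$ is closed, $A\xi$ is orthogonal to exact forms, and
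\[
(A\xi,U)=(A\xi,\xi)=\chi\,d(\rho),\qquad(\xi,U)=\|U\|^2=\chi/2 .
\]
Here we used \eqref{eq:d} and, if $k\neq1$, a permutation of the coordinates. It follows that $\chi/2\le\|\xi\|^2\le C(U,AU)\le C\chi$, and hence $c\le d(\rho)\le C$.

For $i\ne k$, the reflection $x_i\mapsto-x_i$ acts isometrically on forms, commutes with $A$ and preserves exactness. It fixes $U$, hence $\xi$, and it changes the sign of $U^i$. So $(A\xi,U^i)=0$. Thus $J=A\xi-2d(\rho)U$ satisfies the assumptions of Theorem \ref{thm:closed} and lies in the closure of $\cZ$. Since $AU-A\xi$ lies in the closure of $\{A\nabla\Ga_g\}$, the second claim follows.

Finally, $\xi$ is orthogonal to $\cV$, so $(\xi,AU-2aU-V)=\chi\,(d(\rho)-a)$. This gives \eqref{eq:ad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
\emph{Step 1: a partition of unity.} For every $\rho'\in[-1,1]$ there are $a'\in\R$ and $V'\in\cV$ with $\|AU-2a'U-V'\|_{\rho}<\e$ at $\rho=\rho'$. This follows from Lemma \ref{lem:coef} if $|\rho'|<1$, and it is trivial if $|\rho'|=1$. The components of this form are cylinder functions, so the inequality persists for $\rho$ near $\rho'$. By compactness, there are finitely many $a_m\in\R$ and $V_m\in\cV$, and a Lipschitz partition of unity $(\theta_m)$ on $[-1,1]$, such that with $a=\sum_ma_m\theta_m$,
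\begin{equation}\label{eq:glue}
\Big\|AU-2a(\rho)U-\sum_m\theta_m(\rho)V_m\Big\|_\rho\le\e\qquad\text{for all }|\rho|\le1 .
\end{equation}
The function $\chi$ is continuous and positive on $(-1,1)$, and $\chi(\rho)=p_++p_--\rho^2\ge|\rho|(1-|\rho|)$. So $\chi^{-1/2}$ is integrable. By \eqref{eq:ad}, the function $\tilde a(\rho)=\int_{-1}^\rho a$ satisfies $\sup|\tilde a-\tilde d|\le C\e$.

We now approximate the terms of \eqref{eq:glue} by flows depending on a large integer $l$. All limits below are taken as $l\to\infty$ and are uniform in $\rho$. We use that the mean of $\eta$ over $n$ sites is within $n^{-1/2}$ of $\rho$ in $L^2(\nu_\rho)$.

\emph{Step 2: the terms $\theta_m(\rho)V_m$.} Write $V_m=\overline{j^\circ}$, where $\dv j^\circ=Lg^\circ$. Put $\Theta=\theta_m(\eta^l(0))$ and
\[
j^m_b=\Theta j^\circ_b-g^\circ A_b\Theta .
\]
The function $\Theta$ changes only under moves on the $O(l^{d-1})$ bonds with exactly one end in $\La_l$, and it changes by $O(l^{-d})$. For large $l$, these bonds carry no $j^\circ_b$ and do not meet the sites on which $g^\circ$ depends. Hence $j^m$ is a flow, and
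\[
\dv j^m=\Theta Lg^\circ+g^\circ L\Theta=Lg_m,\qquad g_m:=\Theta g^\circ .
\]
The terms $g^\circ A_b\Theta$ contribute $O(1/l)$ to $\overline{j^m}$. The remaining terms are fixed in number, and $\|\tau_x\Theta-\theta_m(\rho)\|_\rho\to0$. So $\|\overline{j^m}-\theta_m(\rho)V_m\|_\rho\to0$.

\emph{Step 3: the term $2a(\rho)U$.} For $0\le n\le l$ let
\[
I_n=\{0,e,\dots,le\}\setminus\{ne\},\qquad h_n=\tilde a(\eta^{I_n}(0)).
\]
Put $I=I_l$ and $h=h_l$, so that $h_0=\tau_eh$. For $b=\{ne,(n+1)e\}$ with $0\le n<l$, the operator $\sigma_b$ interchanges $h_n$ and $h_{n+1}$. Therefore $j'_b=h_{n+1}-h_n$ on these bonds defines a flow, with $\dv j'=h-\tau_eh$. Since $a$ is Lipschitz, the mean value theorem gives
\[
\overline{j'}_{b_k}=(\eta(0)-\eta(e))\Big(\frac1l\sum_{n=0}^{l-1}a\big(\eta^I(-ne)\big)+O(1/l)\Big).
\]
So $\|\overline{j'}-2a(\rho)U\|_\rho\to0$.

To conclude, let $j^W$ be the flow equal to $W_k$ on $b_k$ and to zero elsewhere. Its associated form is $AU$. Put $j=j^W-j'-\sum_mj^m$ and $g=\sum_mg_m$. Then $\dv j=W_k-(h-\tau_eh)-Lg$. For large $l$ we have $|I|\ge1/\e$, and $\sup_\rho\|\bar\jmath\|_\rho\le2\e$ by \eqref{eq:glue}. Also $|h-\tilde d(\eta^I(0))|\le C\e$. As $\e$ was arbitrary, the theorem follows.
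\end{proof}

\subsection{Spectral Gap}

In this subsection and the next, $\rho\in(-1,1)$ is fixed and omitted from the notation. We need only the following weak form of the spectral gap.

\begin{lem}\label{lem:gap}
Let $F$ depend on a set $\La$ of $m\ge2$ sites, and let $K=\sum_{x\in\La}\eta(x)$. If $\|Q_{xy}F\|\le a$ for all distinct $x,y\in\La$, then $\|F-E[F|K]\|^2\le Cma^2$.
\end{lem}

\begin{proof}
Label the sites $1,\dots,m$, and let $P_k$ be the average over all permutations of the sites $k+1,\dots,m$. These are nested orthogonal projections, and $P_m$ is the identity. Decomposing into cosets, we see that $P_{k-1}$ is the mean of $P_k\sigma_{ki}$ over $k\le i\le m$, where $\sigma_{kk}=1$. So $\|P_kF-P_{k-1}F\|\le2a$ by \eqref{eq:path}. By orthogonality, $F_0=P_0F$ satisfies $\|F-F_0\|^2\le4ma^2$. Also $E[F_0|K]=E[F|K]$, and $\|Q_{xy}F_0\|\le a$ by convexity.

The function $F_0$ depends only on the numbers $n_+,n_0,n_-$ of sites in each state. Given $K$, it is a function of $n=n_-$ alone. The conditional law of $n$ is proportional to $\beta^{n}/(n_+!\,n_0!\,n_-!)$. It is therefore reversible for the birth and death chain with
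\[
\text{birth rate }\ B(n)=\beta n_0(n_0-1),\qquad\text{death rate }\ D(n)=n_+n_- .
\]
Let $f$ be a nonconstant eigenfunction of this chain with eigenvalue $-\lambda$, and put $\delta(n)=f(n+1)-f(n)$. Then
\[
\lambda\delta(n)=\big(B(n)+D(n+1)\big)\delta(n)-B(n+1)\delta(n+1)-D(n)\delta(n-1),
\]
where any undefined term has coefficient zero. At a point $n$ where $|\delta|$ is maximal we have $n_0\ge2$, and
\begin{align*}
\lambda&\ge B(n)-B(n+1)+D(n+1)-D(n)\\
&=\beta(4n_0-6)+n_++n_-+1\ \ge\ (\beta\wedge1)\,m .
\end{align*}
We apply the resulting Poincar\'e inequality for each $K$ and take expectations. Writing $F_0^{xy}$ for the value of $F_0$ after $(\eta(x),\eta(y))$ is set to $(1,-1)$, we get
\[
\|F_0-E[F_0|K]\|^2\le\frac Cm\sum_{x\ne y}\beta\,\big\langle1_{\{\eta(x)=\eta(y)=0\}}(F_0^{xy}-F_0)^2\big\rangle .
\]
Each term of the sum is at most $C\|Q_{xy}F_0\|^2\le Ca^2$, which proves the lemma.
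\end{proof}

\subsection{Closed Forms}\label{ss:closed}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We must show that $(J,\xi)=0$ for every closed form $\xi$ with $\|\xi\|\le1$. Let $\cF_n$ be the $\sigma$-field generated by $\eta$ on $\La_n$. Constants in this proof may depend on $\rho$ and $J$, but not on $n$.

\emph{Step 1: a potential.} Consider the $\cF_{2n}$-measurable flows carried by bonds inside $\La_{2n}$. Since $\xi$ is closed, $\dv j\mapsto\sum_b\av{\xi_bj_b}$ is a well-defined linear functional on their divergences. It is represented by an $\cF_{2n}$-measurable function $F$. Testing with flows carried by one bond gives
\[
Q_bF=E[\xi_b|\cF_{2n}]\qquad\text{for all }b\subset\La_{2n}.
\]
This remains true if we subtract from $F$ its conditional expectation given the total charge in $\La_{2n}$, and we do so. By \eqref{eq:path} and Lemma \ref{lem:gap},
\begin{equation}\label{eq:F}
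\|F-\sigma_{xy}F\|\le4|x-y|\quad(x,y\in\La_{2n}),\qquad\|F\|^2\le Cn^{d+2}.
\end{equation}

\emph{Step 2: the coefficients involving a given site.} Let $\omega_0=1,\omega_1,\omega_2$ be an orthonormal basis for the one-site marginal, with $\omega_1(s)$ proportional to $s-\rho$. The products $\omega_\alpha=\prod_z\omega_{\alpha(z)}(\eta(z))$, for finitely supported $\alpha:\Z^d\to\{0,1,2\}$, form an orthonormal basis of $L^2(\nu_\rho)$. Put $\hat F(\alpha)=\av{F\omega_\alpha}$. For $x\in\La_n$ let $\mathcal A_x=\{\alpha:x\in\supp\alpha\subset\La_n\}$. We claim that
\begin{equation}\label{eq:bessel}
\sum_{\alpha\in\mathcal A_x}\hat F(\alpha)^2\le Cn^2 .
\end{equation}
Let $\Pi$ be the projection on the span of the $\omega_\alpha$, $\alpha\in\mathcal A_x$. For $y\in\La_{2n}\setminus\La_n$, the projections $\sigma_{xy}\Pi\sigma_{xy}$ have mutually orthogonal ranges, since $y$ is the only site outside $\La_n$ that occurs in their basis functions. There are at least $n^d$ such sites. By \eqref{eq:F}, one of them satisfies $\|\Pi\sigma_{xy}F\|^2\le Cn^2$. Then $\|\Pi F\|\le\|\Pi\sigma_{xy}F\|+\|F-\sigma_{xy}F\|\le Cn$, which is \eqref{eq:bessel}.

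\emph{Step 3: all local coefficients but one are $o(n)$.} Fix $r\ge1$. We claim that for all large $n$ and all $x\in\La_n$,
\begin{equation}\label{eq:small}
|\hat F(\alpha)|\le C_rn^{3/4}\quad\text{if }\alpha\in\mathcal A_x,\ \ \supp\alpha\subset x+\La_r,\ \ \omega_\alpha\ne\omega_1(\eta(x)).
\end{equation}

Suppose first that $\supp\alpha$ contains a site $z\ne x$. There are at least $\sqrt n/2$ sites $w\in\La_n\setminus\supp\alpha$ with $|w-x|\le\sqrt n$. Moving the entry of $\alpha$ from $z$ to $w$ gives distinct indices $\alpha^w\in\mathcal A_x$. By \eqref{eq:bessel}, one of them has $|\hat F(\alpha^w)|\le Cn^{3/4}$. By \eqref{eq:F}, $|\hat F(\alpha)-\hat F(\alpha^w)|\le\|F-\sigma_{zw}F\|\le C_r\sqrt n$. This proves \eqref{eq:small} in this case.

It remains to treat $\omega_\alpha=\omega_2(\eta(x))$. Choose a neighbor $z\in\La_n$ of $x$, and put
\[
s=\omega_2(\eta(x))+\omega_2(\eta(z)),\qquad q=Q_{xz}s .
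\]
Since $\omega_2$ is not affine, $s$ takes different values at $(0,0)$ and $(1,-1)$, so $q\ne0$. The function $q$ is symmetric in $x$ and $z$, is orthogonal to $1$ and to $\eta(x)+\eta(z)$, and has $\av{qs}=\|q\|^2$. Hence $q-\frac12\|q\|^2s$ is a fixed linear combination of the four basis functions with support $\{x,z\}$. These are covered by the first case, and $|\av{qF}|=|\av{q\,Q_{xz}F}|\le\|q\|$. It follows that $|\av{sF}|\le Cn^{3/4}$. Finally $|\av{sF}-2\hat F(\alpha)|\le\|F-\sigma_{xz}F\|\le4$, and \eqref{eq:small} is proved.

\emph{Step 4: conclusion.} Let $g=E[F|\cF_n]$. Then $Q_bg=E[\xi_b|\cF_n]$ for $b\subset\La_n$. Let $\partial\La_n$ be the set of bonds with exactly one end in $\La_n$. Since $J$ is orthogonal to exact forms,
\begin{equation}\label{eq:green}
0=(J,\nabla\Ga_g)=\sum_b\av{J_bQ_bg}=\sum_{b\subset\La_n}\big\langle J_bE[\xi_b|\cF_n]\big\rangle+\sum_{b\in\partial\La_n}\av{J_bg}.
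\end{equation}
By translation invariance and martingale convergence, $\|\xi_b-E[\xi_b|\cF_n]\|$ tends to zero as the distance from $b$ to the complement of $\La_n$ tends to infinity. So the first sum on the right, divided by $|\La_n|$, converges to $(J,\xi)$. The second sum has $O(n^{d-1})$ terms, and it suffices to show that they are uniformly $o(n)$.

Let $b\in\partial\La_n$, and let $x$ be its end in $\La_n$. Since $J_b$ is orthogonal to all functions that do not depend on the sites of $b$,
\[
\av{J_bg}=\sum_{\alpha\in\mathcal A_x}\av{J_b\omega_\alpha}\hat F(\alpha).
\]
The term with $\omega_\alpha=\omega_1(\eta(x))$ vanishes, because $\av{J_b}=0$ and $\av{J_b\eta(x)}=\pm(J,U^i)=0$, where $i$ is the direction of $b$. The other terms with $\supp\alpha\subset x+\La_r$ contribute at most $C_rn^{3/4}$, by \eqref{eq:small}. By \eqref{eq:bessel} and Schwarz's inequality, the remaining terms contribute at most $Cn\delta_r$, where
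\[
\delta_r=\max_{b'\ni0}\|J_{b'}-E[J_{b'}|\cF_r]\| .
\]
Since $\delta_r\to0$ as $r\to\infty$, we have $\max_{b\in\partial\La_n}|\av{J_bg}|=o(n)$. Now \eqref{eq:green} gives $(J,\xi)=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}\label{s:grad}

This section is independent of the estimates in Section 3. Put $h(\pm1)=\pm C_\pm$ and $h(0)=0$. Under the gradient condition, the current from $0$ to $e_k$ is $h(\eta(0))-h(\eta(e_k))$. Thus $L_N\eta(x)=(\Delta_Nh(\eta))(x)$, where $\Delta_N$ is the unscaled lattice Laplacian. In Case 2 let $P$ be as in Theorem \ref{thm:2}. In Case 3 let $P(\rho)=C_E\rho+(C_+-C_-)/2$. In both cases $P$ is increasing and bi-Lipschitz. We verify conditions (A) and (B) for the profile \eqref{eq:rN}, with $\phi=P$ and a suitable sequence $l_N$. Proposition \ref{prop:pde} then proves both theorems.

Let $h^l(x)$ be the mean of $h(\eta(z))$ over $z\in x+\La_l$. Let $\bar\mu_N$ be the law of $\eta_s$, averaged over $s\in[0,T]$ and over translations. We first show that, for every $l$,
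\begin{equation}\label{eq:one}
\bar\mu_N\big[\,|h^l(0)-P(\eta^l(0))|\,\big]\longrightarrow0 .
\end{equation}
Let $\mu$ be a limit point of $\bar\mu_N$. It is translation invariant, and Dynkin's formula gives $\mu(Lf)=0$ for cylinder functions $f$. Only one of creation and annihilation takes place, so there are at most $N^d/2$ such reactions in all. Each pair that can react does so at a rate of order $N^2$. Hence $\mu$-almost surely no adjacent pair can react.

Suppose that a pattern on a cube has $\mu$-probability zero, and take its indicator as $f$. Then $\mu(Lf)=0$ shows that every pattern leading to it by one move in the cube also has probability zero. In Case 2, the closest pair of opposite charges in a cube can be brought together through empty sites. So almost surely only one sign is present. In Case 3, the closest pair of empty sites can be brought together in the same way. So almost surely there is at most one empty site, and by translation invariance there is none. In both cases $h^l(0)=P(\eta^l(0))$ almost surely, which proves \eqref{eq:one}.

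Choose $l=l_N\to\infty$ so slowly that $l_N/N\to0$ and \eqref{eq:one} still holds. Dynkin's formula for $\av{\pi_t^N,H}$, whose martingale has variance $O(N^{-d})$, gives
\[
\E\Big|\av{\pi_t^N,H}-\av{\pi_0^N,H}-\int_0^tN^{-d}\sum_x\Delta H(x/N)\,h(\eta_s(x))\,ds\Big|\longrightarrow0 .
\]
Since $H$ is smooth, we may replace $h(\eta_s(x))$ by $h^l_s(x)$. Then \eqref{eq:one} gives (A).

For (B), fix $y\in\Z^d$. For $\zeta:\T_N^d\to\R$ let $S\zeta(x)=\zeta^l(x+y)-\zeta^l(x)$, where $\zeta^l$ denotes the block mean. For $\zeta$ of mean zero let $\|\zeta\|_{-1}^2=\sum_x\zeta(x)((-\Delta_N)^{-1}\zeta)(x)$. The Fourier transform and the triangle inequality give $\|\zeta(\cdot+y)-\zeta\|_{-1}\le|y|\,\|\zeta\|_{\ell^2}$ for every $\zeta$. Therefore
\[
\Psi(\eta)=N^{-d-2}\|S\eta\|_{-1}^2\quad\text{satisfies}\quad0\le\Psi\le|y|^2/N^2 .
\]
A move on $\{x,x'\}$ adds to $\eta$ a multiple, of size at most $2$, of $1_x-1_{x'}$. Moreover $\|S(1_x-1_{x'})\|_{-1}^2\le\|S1_x\|_{\ell^2}^2\le4/|\La_l|$. Expanding the square, we obtain
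\[
N^2L_N\Psi\le-2N^{-d}\sum_x\big(\eta^l(x+y)-\eta^l(x)\big)\big(h^l(x+y)-h^l(x)\big)+\frac C{|\La_l|}.
\]
We integrate over $[0,T]$, replace $h^l$ by $P(\eta^l)$ using \eqref{eq:one}, and use the lower bound on the slope of $P$. This gives
\[
\E\int_0^TN^{-d}\sum_x\big(\eta_s^l(x+y)-\eta_s^l(x)\big)^2ds\le C\frac{|y|^2}{N^2}+o(1),
\]
uniformly in $y$. Taking $y\in\lfloor Nv\rfloor+\{0,1\}^d$, we obtain (B) for $|v|\le1$. For $|v|>1$ it is trivial. \qed

\section{Weak Solutions of Nonlinear Parabolic Equations}\label{s:pde}

Let $\phi:\R\to\R$ satisfy $c\le(\phi(a)-\phi(a'))/(a-a')\le C$ for $a\ne a'$. The function $\tilde d$ is extended to $\R$ in any way that keeps this property.

\begin{defn}
A weak solution of $\partial_t\rho=\Delta\phi(\rho)$, $\rho(0,\cdot)=\rho_0$ on $[0,T]$ is a function $\rho\in L^2([0,T]\times\T^d)$ such that $t\mapsto\rho(t,u)\,du$ is weakly continuous and
\[
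\av{\rho(t),H}=\av{\rho_0,H}+\int_0^t\av{\phi(\rho(s)),\Delta H}\,ds
\]
for all $t\le T$ and $H\in C^2(\T^d)$.
\end{defn}

\begin{prop}\label{prop:pde}
Let $r_N:[0,T]\times\T^d\to[-1,1]$ be jointly measurable random functions satisfying {\rm(A)} and {\rm(B)}. Then there is exactly one weak solution $\rho$, and $\E|\av{r_N(t)-\rho(t),G}|\to0$ for every $t\le T$ and every continuous $G$.
\end{prop}

\begin{proof}
Given two functions $r,r'$ in $L^2([0,T]\times\T^d)$, let $z=r-r'$ and $y=\phi(r)-\phi(r')$. Then $zy\ge cz^2$. Let $z_k(t),y_k(t)$, $k\in\Z^d$, be their Fourier coefficients in space, and put $R_k(t)=z_k(t)+4\pi^2|k|_2^2\int_0^ty_k(s)\,ds$. Then
\begin{equation}\label{eq:mode}
\operatorname{Re}\int_0^Tz_k\overline{y_k}\,dt=-2\pi^2|k|_2^2\Big|\int_0^Ty_k\,dt\Big|^2+\operatorname{Re}\int_0^TR_k\overline{y_k}\,dt\le\int_0^T|R_k||y_k|\,dt .
\end{equation}
If $r$ and $r'$ are weak solutions, then $R_k=0$. Summing over $k$ gives $\iint zy\le0$, so $z=0$. This proves uniqueness.

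Now realize the $r_N$ independently on one probability space, and take $r=r_N$, $r'=r_M$. Let $p_\delta$ be the heat kernel on $\T^d$ at time $\delta$. Its Fourier coefficients $\hat p_\delta(k)$ are positive and summable. By Parseval's identity, \eqref{eq:mode} and (B),
\begin{align*}
c\,\E\iint z^2&\le\E\iint(p_\delta*z)\,y+\E\iint(z-p_\delta*z)\,y\\
&\le\sum_k\hat p_\delta(k)\min\Big\{C,\ C\,\E\int_0^T|R_k|\,dt\Big\}+C\big(\sqrt\delta+\kappa_N+\kappa_M\big)^{1/2}.
\end{align*}
By (A) and bounded convergence, $\E\int_0^T|R_k|\,dt\to0$ for each $k$ as $N,M\to\infty$. Letting $N,M\to\infty$ and then $\delta\downarrow0$, we see that $\E\|r_N-r_M\|^2\to0$, where the norm is that of $L^2([0,T]\times\T^d)$. For $N\ne M$, independence gives
\[
\E\|r_N-r_M\|^2=\E\|r_N-\E r_N\|^2+\E\|r_M-\E r_M\|^2+\|\E r_N-\E r_M\|^2 .
\]
Hence $r_N$ converges in mean square to a deterministic function $r_\infty$.

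By (A), for every $t\le T$ and every smooth $H$, $\av{r_N(t),H}$ converges in $L^1$ to
\[
\av{\rho_0,H}+\int_0^t\av{\phi(r_\infty(s)),\Delta H}\,ds .
\]
This expression is continuous in $t$ and linear in $H$. Being such a limit, it is bounded by $\int|H|\,du$. So it equals $\av{\rho(t),H}$ for a weakly continuous $\rho$ with $|\rho|\le1$, and $\rho=r_\infty$ almost everywhere. By approximation, the identity extends to $H\in C^2(\T^d)$ and the convergence to all continuous test functions. Thus $\rho$ is a weak solution, and the proposition is proved.
\end{proof}

\end{document}
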